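\documentclass[reprint,aps,prx,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Emulation of arbitrary mode transformations at optimal efficiency with a fixed photonic-electronic receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A homodyne array with programmable local-oscillator phases and electronic gains can stand in for an interferometer. The known conditions admit only special interferometers, and the universal alternative, heterodyne detection, has efficiency $1/2$. We show that one fixed passive network with dark input ports emulates homodyne detection behind every interferometer at a higher efficiency, and we determine the optimum. For $K$ outputs drawn from any number $N$ of modes it is $\frac12+\frac12\int_0^{\pi/2}\cos^K\!\gamma\,d\gamma$, or $89.3\%$ for two outputs. Feedforward to the local oscillators and nonlinear processing cannot raise it. Exceeding $1/2$ takes at least $NK-K(K-1)/2$ detectors, twice that number suffices, and $O(NK)$ detectors secure any fixed fraction of the optimal advantage. Explicit two-mode receivers reach $83.3\%$ with 8 detectors and $87.3\%$ with 24.
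\end{abstract}

\maketitle

\section{Introduction}

Many continuous-variable protocols end with a passive interferometer and a bank of homodyne detectors \cite{Weedbrook}. This stage reads the nullifiers of a cluster state, performs Bell measurements, and carries out the Gaussian steps of measurement-based computation \cite{Menicucci}. A general interferometer on $N$ modes is programmed with a mesh of order $N^2$ tunable elements \cite{Reck,Clements}, all of which sit in the path of the quantum signal. It is therefore useful to know how much of the programming can be left to the local oscillator (LO) and the electronics.

Array detection allows measured modes to be chosen after the light is absorbed \cite{Beck}, and Armstrong \emph{et al.} used it to program virtual networks \cite{Armstrong}. Ferrini \emph{et al.} characterized the unitaries that LO phases and real gains reproduce exactly \cite{Ferrini13}, and later work optimized these controls numerically for particular states and tasks \cite{Cai,Ferrini16}. Gurses and Hajimiri recently implemented the mixing in radio-frequency hardware behind a silicon-photonic receiver array \cite{GH}. They also gave a necessary and sufficient compatibility condition for $K$ measured outputs of a partially detected field. The condition is restrictive. With preset phases, every receiver it describes fails on some target as soon as $K\ge2$.

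The established way to serve every target with fixed optics is to heterodyne each mode and transform the data. This is equivalent to losing half of the light \cite{AK,LP}, so the outputs never show more than $3$~dB of squeezing. At this loss all Gaussian measurements are jointly measurable, and they cannot demonstrate steering \cite{RK}. To our knowledge, no fixed passive receiver has been shown to exceed $1/2$ on all multimode targets, and the best possible value has not been determined.

In this work, we solve that problem. We keep the controls of Ref.~\cite{GH} and leave some input ports of the fixed network dark, so that the signal spreads over more detectors than it has modes. The compatibility condition then becomes an inequality that assigns an efficiency to each target. The best efficiency that a receiver can guarantee for all $K$-output targets is
\begin{equation}
\eta_K^\star=\frac{1+t_K}{2},\qquad t_K=\int_0^{\pi/2}\cos^K\!\gamma\,d\gamma ,
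\label{eq:main}
\end{equation}
for every $N\ge K$. Receivers with preset phases and linear electronics approach this value, and receivers with feedforward and arbitrary electronics cannot exceed it. We also locate, within a factor of two, the number of detectors at which heterodyne detection can first be beaten. The results are theoretical. They strengthen the measurement equivalence of Ref.~\cite{GH} and involve no new data.

\section{Electronic mode transformation with dark ports}
\label{sec:framework}

We take $N$ signal modes $\hat a=(\hat a_1,\dots,\hat a_N)^T$ in an arbitrary state. A fixed passive network, with vacuum at all its other inputs, delivers $M$ orthogonal modes
\begin{equation}
\hat b_j=u_j^\dagger\hat a+\text{vacuum terms},\qquad G=\sum_j u_ju_j^\dagger\le\openone .
\end{equation}
Any vectors $u_j\in\mathbb C^N$ with $G\le\openone$ can be realized, because a contraction is a block of a unitary. We call the receiver lossless when $G=\openone$. Detector $j$ measures $\hat X_j=(e^{-i\theta_j}\hat b_j+\mathrm{h.c.})/\sqrt2$ at LO phase $\theta_j$.

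For $\xi,\zeta\in\mathbb C^N$ we write $\hat Q(\xi)=(\xi^\dagger\hat a+\mathrm{h.c.})/\sqrt2$ and $\ip\xi\zeta=\re\xi^\dagger\zeta$. The signal part of $\hat X_j$ is $\hat Q(w_j)$, with $w_j=e^{i\theta_j}u_j$. A target is a set of orthonormal vectors $v_1,\dots,v_K\in\mathbb C^N$. The $v_k^\dagger$ are the measured rows of the desired interferometer, with its homodyne angles absorbed. The receiver \emph{emulates the target with efficiency} $\eta$ if, for every input state, its $K$ outputs have the joint distribution of
\begin{equation}
\sqrt\eta\,\hat Q(v_k)+\sqrt{1-\eta}\,\hat X_k^{\rm vac},\qquad k=1,\dots,K,
\label{eq:def}
\end{equation}
where the $\hat X_k^{\rm vac}$ belong to independent vacuum modes. This is the desired circuit with uniform loss, reproduced shot by shot.

The network is built before the target is named, and the phases and processing are chosen afterwards. We allow the detectors to be read in sequence, with each phase depending on earlier outcomes and on random numbers, as in adaptive homodyne detection \cite{Wiseman}. The outputs may be any randomized function of the record. The \emph{guaranteed efficiency} $\eta_K$ of a receiver is the supremum of the efficiencies at which it can emulate every $K$-output target.

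With preset phases and $z_j=e^{-2i\theta_j}$, the sensitivity of the array to a displacement $\xi$ is $\sum_j\ip{w_j}\xi^2=f_z(\xi)$, where
\begin{equation}
f_z(\xi)=\tfrac12\,\xi^\dagger G\xi+\tfrac12\re\sum_j z_j(u_j^\dagger\xi)^2 .
\label{eq:f}
\end{equation}
A similar parametrization by a complex symmetric matrix describes diffusive monitoring of open systems \cite{WD}. Appendix~\ref{app:condition} shows that these phases permit emulation with efficiency $\eta$ if and only if
\begin{equation}
f_z(\xi)\ge\eta\sum_{k=1}^K\ip{v_k}\xi^2\quad\text{for all }\xi\in\mathbb C^N .
\label{eq:cond}
\end{equation}
A real gain matrix $U_{\rm el}$ and classical Gaussian noise are then enough. With feedforward, Eq.~(\ref{eq:cond}) must still hold for some $z$ with all $|z_j|\le1$.

Without dark ports the $u_j$ are orthonormal, and $f_z$ is the squared length of a projection. Equation~(\ref{eq:cond}) then holds with $\eta=1$ if every $v_k$ is a real combination of the $w_j$, and otherwise only with $\eta=0$. This recovers the conditions of Refs.~\cite{Ferrini13,GH}. For example, the two cluster nullifiers $\hat X_{a_1}-\hat P_{a_2}$ and $\hat X_{a_2}-\hat P_{a_1}$ cannot be read together from direct detection of $\hat a_1$ and $\hat a_2$, since they require different phases at the same detector.

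Dark ports make the interior points $|z_j|<1$ available. In a \emph{split} receiver, each of $m$ modes $\hat b_j$ is divided equally between two detectors, so $M=2m$. The phases
\begin{equation}
\theta_j^\pm=-\tfrac12\left(\arg z_j\pm\arccos|z_j|\right)
\label{eq:phases}
\end{equation}
realize Eq.~(\ref{eq:f}) for any $z$ with $|z_j|\le1$. Maximizing $\eta$ for a given target is then a semidefinite program, and feedforward brings no gain. Heterodyne detection is the case $G=\openone$, $z=0$.

The worst case over targets has an exact expression. For a complex symmetric matrix $A$ with trace norm $\nrm A_1$, define
\begin{equation}
\Phi(A)=\sum_j\left|u_j^\dagger A\bar u_j\right|,\qquad
\tau_K=\min_{1\le\operatorname{rank}A\le K}\frac{\Phi(A)}{\nrm A_1},
\label{eq:tau}
\end{equation}
where the bar denotes complex conjugation. Splitting leaves $\Phi$ unchanged. Every receiver obeys
\begin{equation}
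\eta_K\le\frac{1+\tau_K}{2},
\label{eq:exact}
\end{equation}
and every lossless split receiver attains equality with preset phases (Appendix~\ref{app:worst}).

\section{Receiver implementation}
\label{sec:impl}

We give three lossless split receivers. In each, the network is independent of the target.

The first has closed-form settings. Let the unit vectors $x_1,\dots,x_m$ form a complex projective 2-design \cite{Renes}, meaning that the average of $(x_jx_j^\dagger)^{\otimes2}$ is $2/[N(N+1)]$ times the projector onto the symmetric subspace. Take $u_j=\sqrt{N/m}\,x_j$ and
\begin{equation}
z_j=\sum_k(v_k^\dagger x_j)^2 ,
\end{equation}
which satisfies $|z_j|\le1$. The design property gives
\begin{equation}
f_z(\xi)=\frac{|\xi|^2}{2}+\frac1{N+1}\re\sum_k(v_k^\dagger\xi)^2 .
\label{eq:design}
\end{equation}
Equation~(\ref{eq:cond}) therefore holds for every target with $\eta=\frac12+\frac1{N+1}$. The gains are $(U_{\rm el})_{kl}=\ip{v_k}{w_l}/\sqrt\eta$, where $l$ runs over the $2m$ detectors, and no classical noise is needed. For $N=2$, the four vectors whose Bloch vectors form a regular tetrahedron are a 2-design. Eight detectors thus emulate every two-mode target with efficiency $5/6$.

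The second receiver also takes two modes. Each input is divided six ways, and each of the six pairs of copies passes through a fixed two-port coupler. The couplers select the bases whose Bloch axes are the six diagonals of a regular icosahedron. After splitting there are 24 detectors, fewer than the 32 channels of the array in Ref.~\cite{GH}. The guaranteed efficiency is exactly
\begin{equation}
\eta_2=\frac12+\frac{\sqrt5}{6}\approx0.873
\label{eq:ico}
\end{equation}
(Appendix~\ref{app:finite}).

The third receiver is an ideal lossless scatterer. Draw independent standard complex Gaussian vectors $g_1,\dots,g_m\in\mathbb C^N$, with $m\ge N$ and $\E\,g_jg_j^\dagger=\openone$, and set
\begin{equation}
u_j=(mH)^{-1/2}g_j,\qquad H=\frac1m\sum_jg_jg_j^\dagger .
\label{eq:random}
\end{equation}
Appendix~\ref{app:finite} shows that for every $M=2m$ some draw satisfies
\begin{equation}
\eta_K\ge\eta_K^\star-25\sqrt{N/M}\quad\text{for all }K=1,\dots,N .
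\label{eq:finite}
\end{equation}
One network therefore serves all targets and all output numbers at once. We have not optimized the constant.

\section{Optimal efficiency of a fixed receiver}
\label{sec:results}

Averaging Eq.~(\ref{eq:tau}) over random targets gives $\tau_K\le t_K$ for every receiver (Appendix~\ref{app:worst}). Together with Eqs.~(\ref{eq:exact}) and (\ref{eq:finite}), this proves the main result,
\begin{equation}
\sup_{\text{receivers}}\eta_K=\eta_K^\star\qquad(1\le K\le N).
\label{eq:sup}
\end{equation}
The same upper bound holds for the mean efficiency over Haar-random targets, so it cannot be avoided by giving up a few difficult circuits.

\begin{table}[b]
\caption{Optimal guaranteed efficiency for $K$ outputs, Eq.~(\ref{eq:main}). Heterodyne detection gives $1/2$ for every $K$.}
\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$K$ & 1 & 2 & 3 & 4 & 8 & 32\\
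\hline
$\eta_K^\star$ & 1 & 0.893 & 0.833 & 0.795 & 0.715 & 0.610
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:values} lists some values. One output can be selected without loss, as in ordinary array detection. Two outputs have $\eta_2^\star=\frac12+\frac\pi8$, however many modes they are drawn from. The Wallis identity $t_Kt_{K+1}=\pi/[2(K+1)]$ and the monotonicity of $t_K$ give
\begin{equation}
\sqrt{\frac{\pi}{8(K+1)}}\le\eta_K^\star-\frac12\le\sqrt{\frac\pi{8K}} .
\label{eq:wallis}
\end{equation}
The advantage over heterodyne detection is thus positive at every size and decays as $K^{-1/2}$.

The advantage has a definite cost in detectors. Let $M_{\min}$ be the smallest number with which a receiver has $\eta_K>1/2$. Then (Appendix~\ref{app:finite})
\begin{equation}
d\le M_{\min}\le2d,\qquad d=NK-\frac{K(K-1)}2 .
\label{eq:count}
\end{equation}
With fewer than $d$ detectors, even feedforward leaves some target at $1/2$ or below. By Eqs.~(\ref{eq:finite}) and (\ref{eq:wallis}), $O(NK/\epsilon^2)$ detectors secure a fraction $1-\epsilon$ of the optimal advantage. Since $d>NK/2$, this is optimal in its dependence on $N$ and $K$.

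Cluster-state readout is a direct application. For a graph with real symmetric adjacency matrix $\Gamma$, the columns of $(i\openone-\Gamma)(\openone+\Gamma^2)^{-1/2}$ are orthonormal \cite{Ferrini15}. The nullifiers $\hat P_{a_k}-\sum_l\Gamma_{kl}\hat X_{a_l}$ are real combinations of the corresponding quadratures. A single receiver therefore reads all nullifiers of any weighted graph in one shot. By Eq.~(\ref{eq:def}), a nullifier with vacuum-normalized variance $\nu$ appears with variance $1-\eta+\eta\nu$. For two modes, the observable squeezing guaranteed with an ideal source rises from $3.0$~dB with heterodyne detection to $7.8$~dB with the tetrahedral receiver and $9.0$~dB with the icosahedral one. The limit set by Eq.~(\ref{eq:sup}) is $9.7$~dB.

\section{Discussion and outlook}

We have extended electronic mode transformation from compatible targets to all passive targets and found the exact efficiency that this universality costs. The converse uses only the distinguishability of coherent inputs. It also covers the sideband processing of Ref.~\cite{GH}, with the symmetric and antisymmetric sidebands counted as separate modes and each real demodulated signal counted as a detector.

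The closest results on the physical question are the exact conditions of Refs.~\cite{Ferrini13,GH} and the heterodyne value $1/2$. Several of our methods come from elsewhere. The function $\Phi$ is a counterpart, for symmetric matrices, of the distinguishability norm of a quantum measurement. The uniform measurement is known to be optimal for that norm \cite{MWW} and can be sparsified by sampling \cite{AL}. Related estimates appear in low-rank recovery from rank-one measurements \cite{CZ,KRT}. Semidefinite duality combined with Gaussian averaging underlies the matrix cube theorems \cite{BNR}, and polynomial minorants have been used for the icosahedral qubit measurement \cite{SS}. The contributions here are the reduction of the receiver problem to Eq.~(\ref{eq:tau}), its solution in Eq.~(\ref{eq:sup}), and the resulting receivers and detector counts.

A uniform transmission $T$ multiplies $f_z$, and hence every efficiency, by $T$. Electronic noise enters as a further equivalent loss \cite{Appel}. The icosahedral receiver outperforms lossless heterodyne detection when the total transmission exceeds $0.573$. That is far above the total efficiencies of a few percent estimated in Ref.~\cite{GH}, whose array would also need a fixed mixing network in front of it.

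The bound applies to passive optics with vacuum ancillas and tunable phases only at the detectors. It does not constrain squeezed ancillas or tunable elements followed by further interference, and a programmable mesh with transmission above $\eta_K^\star$ outperforms every receiver considered here. The factor of two in Eq.~(\ref{eq:count}) remains open, as does the best receiver with a prescribed finite number of detectors.

\appendix

\section{Derivation of the emulation condition}
\label{app:condition}

\subsection{Sufficiency}

Regard $\mathbb C^N$ as a real Euclidean space and define the real-linear maps $B\xi=(\ip{w_j}\xi)_j$ and $C\xi=(\ip{v_k}\xi)_k$. Equation~(\ref{eq:cond}) reads $|B\xi|^2\ge\eta|C\xi|^2$. The assignment $B\xi\mapsto\sqrt\eta\,C\xi$ is therefore a well-defined contraction on the range of $B$. Extending it by zero on the orthogonal complement gives a real matrix with
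\begin{equation}
U_{\rm el}B=\sqrt\eta\,C,\qquad U_{\rm el}U_{\rm el}^T\le\openone .
\end{equation}
Let the outputs be $Y=U_{\rm el}X+n$, where $X$ is the vector of outcomes and $n$ is independent centered Gaussian noise with covariance $(\openone-U_{\rm el}U_{\rm el}^T)/2$.

For $s\in\mathbb R^K$ put $c=U_{\rm el}^Ts$. Then $\sum_jc_jw_j=B^Tc=\sqrt\eta\sum_ks_kv_k$. The $\hat b_j$ are orthogonal modes, so $e^{ic\cdot\hat X}=e^{-|c|^2/4}:\!e^{ic\cdot\hat X}\!:$. Vacuum modes drop out of normally ordered expectations, and the noise contributes a factor $e^{-(|s|^2-|c|^2)/4}$. For every input state, therefore,
\begin{equation}
\E\,e^{is\cdot Y}=e^{-|s|^2/4}\left\langle:\!e^{i\sqrt\eta\sum_ks_k\hat Q(v_k)}\!:\right\rangle .
\end{equation}
The same ordering identity shows that this is the characteristic function of Eq.~(\ref{eq:def}).

If the $v_k$ are eigenvectors of $B^TB$ with eigenvalue $\eta>0$, as in Eq.~(\ref{eq:design}), we may take $U_{\rm el}=CB^T/\sqrt\eta$. Then $U_{\rm el}U_{\rm el}^T=\openone$ and $n=0$.

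\subsection{Necessity, including feedforward}

Send in the coherent state of amplitude $\xi$. The detected modes are then in a product of coherent states with amplitudes $u_j^\dagger\xi$. Given the random numbers and the earlier outcomes, $\theta_j$ is fixed and outcome $j$ is Gaussian with mean $\sqrt2\ip{w_j}\xi$ and variance $1/2$. Let $P_\xi$ be the law of the full record, including the random numbers. The chain rule for relative entropy gives
\begin{equation}
D(P_0\Vert P_\xi)=2\,\E_0\sum_j\ip{w_j}\xi^2=2f_z(\xi),
\end{equation}
where $z_j=\E_0\,e^{-2i\theta_j}$. The expectation is taken with vacuum input, so $z$ does not depend on $\xi$, and $|z_j|\le1$.

For the same two inputs, Eq.~(\ref{eq:def}) gives independent Gaussian outputs with relative entropy $2\eta\sum_k\ip{v_k}\xi^2$. Processing cannot increase relative entropy, which proves Eq.~(\ref{eq:cond}). For preset phases, $z_j=e^{-2i\theta_j}$.

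\section{Derivation of the efficiency bounds}
\label{app:worst}

We use the Takagi factorization \cite{HJ}: a complex symmetric matrix of rank at most $K$ can be written as
\begin{equation}
A=\sum_{k=1}^K\sigma_kv_kv_k^T ,
\label{eq:takagi}
\end{equation}
with orthonormal $v_k$, $\sigma_k\ge0$, and $\sum_k\sigma_k=\nrm A_1$. Then $u^\dagger A\bar u=\sum_k\sigma_k(u^\dagger v_k)^2$. In particular $\Phi(A)\le\sum_k\sigma_kv_k^\dagger Gv_k\le\nrm A_1$, so $0\le\tau_K\le1$.

\subsection{Upper bound for a given receiver}

Suppose that the target $v_1,\dots,v_K$ of Eq.~(\ref{eq:takagi}) is emulated with efficiency $\eta$. Evaluate Eq.~(\ref{eq:cond}) at $\xi=v_k$, multiply by $\sigma_k$, and sum over $k$. This gives
\begin{align}
\eta\nrm A_1&\le\tfrac12\sum_k\sigma_kv_k^\dagger Gv_k+\tfrac12\re\sum_jz_ju_j^\dagger A\bar u_j\nonumber\\
&\le\tfrac12\nrm A_1+\tfrac12\Phi(A).
\label{eq:witness}
\end{align}
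Minimizing over $A$ proves Eq.~(\ref{eq:exact}).

\subsection{Equality for lossless split receivers}

Let $G=\openone$, fix any target, and put $\eta=(1+\tau_K)/2$. We need one $z$ with $|z_j|\le1$ for which the real quadratic form $f_z(\xi)-\eta|C\xi|^2$ is nonnegative. A form is nonnegative exactly when its trace against every real positive semidefinite $\rho$ of unit trace is nonnegative. This trace is affine in $z$ and in $\rho$, and both range over compact convex sets. By the minimax theorem, it suffices to find a suitable $z$ for each $\rho$ separately.

Write $\rho$ as the sum of the real outer products of $2N$ vectors $\xi_1,\dots,\xi_{2N}$. Mixing these vectors by a real orthogonal matrix leaves $\rho$ unchanged. The matrix with columns $C\xi_a$ has rank at most $K$, so we can arrange that $C\xi_a=0$ for $a>K$. Define
\begin{equation}
A=\sum_{a\le K}\xi_a\xi_a^T,\quad p=\sum_{a\le K}|\xi_a|^2,\quad q=\sum_{a\le K}|C\xi_a|^2 ,
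\end{equation}
where $A$ is complex symmetric with rank at most $K$, and $q\le p$. The matrix $\sum_k\bar v_kv_k^\dagger$ has operator norm one, so
\begin{align}
\nrm A_1&\ge\re\sum_kv_k^\dagger A\bar v_k\nonumber\\
&=\sum_{a\le K}\sum_k\left[2\ip{v_k}{\xi_a}^2-|v_k^\dagger\xi_a|^2\right]\ge2q-p .
\end{align}
Choose $z_j$ of unit modulus with $z_ju_j^\dagger A\bar u_j\ge0$. Since $f_z\ge0$, the terms with $a>K$ can be dropped, and
\begin{align}
\sum_{a=1}^{2N}f_z(\xi_a)&\ge\frac{p+\Phi(A)}2\ge\frac{p+\tau_K(2q-p)}2\nonumber\\
&=\eta q+\frac{(1-\tau_K)(p-q)}2\ge\eta q .
\end{align}
This is the required inequality for $\rho$. Equation~(\ref{eq:phases}) realizes the $z$ supplied by the minimax theorem, and Appendix~\ref{app:condition} supplies the gains.

\subsection{Upper bound for all receivers}

Let $g$ be a standard complex Gaussian vector in $\mathbb C^K$. Then $x=g/|g|$ is uniform on the unit sphere and independent of $|g|$. We first show that
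\begin{equation}
\E|x^Tx|=t_K,\qquad\E|g^Tg|=Kt_K .
\label{eq:mean}
\end{equation}
By Wick's theorem, $\E|g^Tg|^{2n}=(\nabla^2)^n(y^Ty)^n$, with $\nabla^2$ the Laplacian in $K$ variables $y$. The identity $\nabla^2(y^Ty)^n=2n(2n+K-2)(y^Ty)^{n-1}$ evaluates this as $4^nn!\,(K/2)_n$, where $(\cdot)_n$ is the rising factorial. Also $\E|g|^{4n}=(K)_{2n}=4^n(K/2)_n((K+1)/2)_n$. Hence
\begin{equation}
\E|x^Tx|^{2n}=\frac{n!}{((K+1)/2)_n}.
\end{equation}
For $K\ge2$ these are the moments of the beta distribution with parameters $1$ and $(K-1)/2$, and moments determine a law on $[0,1]$. Thus $\Pr(|x^Tx|>\sin\gamma)=\cos^{K-1}\gamma$ for $0\le\gamma<\pi/2$, which also holds for $K=1$. Integrating against $d\sin\gamma$ gives the first part of Eq.~(\ref{eq:mean}). The second follows from $\E|g|^2=K$.

Now fix a $K$-dimensional subspace of $\mathbb C^N$ with projector $P$. Let $v_1,\dots,v_K$ be a Haar-random orthonormal basis of it, and put $A=\sum_kv_kv_k^T$. The vector $(u_j^\dagger v_k)_k$ is distributed as $|Pu_j|\,x$, so
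\begin{equation}
\E\,\Phi(A)=t_K\sum_j|Pu_j|^2=t_K\operatorname{tr}(PG)\le Kt_K .
\end{equation}
Since $\nrm A_1=K$, we obtain $\tau_K\le t_K$. Averaging Eq.~(\ref{eq:witness}) over the basis, and then over the subspace, also bounds the mean efficiency by $\eta_K^\star$.

\section{Analysis of the finite receivers}
\label{app:finite}

\subsection{Icosahedral receiver}

The twelve vectors are $u=x/\sqrt6$, where $x$ runs over six orthonormal bases. In the Takagi basis of $A$, write one of these as $x=(x_1,x_2)$ and $x^\perp=(-\bar x_2,\bar x_1)$. Its contribution to $6\Phi(A)$ is
\begin{equation}
|\sigma_1x_1^2+\sigma_2x_2^2|+|\sigma_2x_1^2+\sigma_1x_2^2|\ge\nrm A_1|x_1^2+x_2^2| ,
\end{equation}
with equality when $\sigma_1=\sigma_2$. Moreover $|x_1^2+x_2^2|^2=1-(2\im\bar x_1x_2)^2=\sin^2\gamma$. Here $\gamma$ is the angle between the Bloch vector of $x$ and the second Bloch axis of the Takagi basis, which can point in any direction. Thus $\tau_2$ is the minimum over directions of the mean of $\sin\gamma$ over the six diagonals.

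The icosahedron is a spherical 5-design \cite{DGS}. The means of $\sin^2\gamma$ and $\sin^4\gamma$ therefore take their spherical values $2/3$ and $8/15$ for every direction. For $y\ge0$ and $y_0=2/\sqrt5$,
\begin{equation}
y-\frac{3y^2}{2y_0}+\frac{y^4}{2y_0^3}=\frac{y(y-y_0)^2(y+2y_0)}{2y_0^3}\ge0 .
\end{equation}
Averaging with $y=\sin\gamma$ gives $\tau_2\ge1/y_0-4/(15y_0^3)=\sqrt5/3$. A direction through a vertex attains equality, because one diagonal then has $y=0$ and five have $y=y_0$. Equality in Eq.~(\ref{eq:exact}) now gives Eq.~(\ref{eq:ico}).

\subsection{Scattering receiver}

Put $r=\sqrt{N/M}$. We may assume $r<1/25$, since Eq.~(\ref{eq:finite}) is otherwise trivial. Write $\ell_j(A)=g_j^\dagger A\bar g_j$.

For $A$ as in Eq.~(\ref{eq:takagi}), $\ell_1(A)$ is distributed as $\sum_k\sigma_kh_k^2$ with independent standard complex Gaussians $h_k$. Its mean modulus is a convex, permutation-symmetric function of the $\sigma_k$. At fixed $\sum_k\sigma_k$ it is therefore smallest when they are equal, and Eq.~(\ref{eq:mean}) gives
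\begin{equation}
\E|\ell_1(A)|\ge t_K\nrm A_1\qquad(\operatorname{rank}A\le K).
\label{eq:gauss}
\end{equation}

Let $R$ be the real $m\times2N$ standard Gaussian matrix with rows $\sqrt2(\re g_j,\im g_j)$. Define
\begin{align}
\delta&=\nrm{R^TR/m-\openone},\nonumber\\
\Delta&=\sup_A\Big[\E|\ell_1(A)|-\frac1m\sum_j|\ell_j(A)|\Big]\ge0 ,
\end{align}
where all suprema run over symmetric $A$ with $\nrm A_1\le1$. For a unit vector $\xi$, both $m^{-1}\sum_j\ip{g_j}\xi^2$ and $m^{-1}\sum_j\ip{g_j}{i\xi}^2$ lie within $\delta/2$ of $1/2$. Their sum is $\xi^\dagger H\xi$ and their difference is $m^{-1}\sum_j\re\ell_j(\xi\xi^T)$. With Eq.~(\ref{eq:takagi}), this yields
\begin{equation}
\nrm H\le1+\delta,\qquad\sup_A\frac1m\sum_j\re\ell_j(A)\le\delta .
\label{eq:delta}
\end{equation}

For the receiver of Eq.~(\ref{eq:random}), $\Phi(A)=m^{-1}\sum_j|\ell_j(A')|$ with $A'=H^{-1/2}A(H^{-1/2})^T$. The matrix $A'$ is symmetric, has the same rank as $A$, and satisfies $\nrm A_1\le(1+\delta)\nrm{A'}_1$. If $\Delta\le t_K$, Eq.~(\ref{eq:gauss}) gives $\tau_K\ge(t_K-\Delta)/(1+\delta)$. In every case, then,
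\begin{equation}
\tau_K\ge t_K-\Delta-\delta\quad\text{for all }K .
\label{eq:tauK}
\end{equation}

To bound $\Delta$, introduce independent uniform signs $\varepsilon_j$. Then
\begin{align}
\E\Delta&\le\frac2m\,\E\sup_A\sum_j\varepsilon_j|\ell_j(A)|\nonumber\\
&\le\frac\pi m\,\E\sup_A\sum_j\varepsilon_j|\re\ell_j(A)|\nonumber\\
&\le\frac\pi m\,\E\sup_A\sum_j\varepsilon_j\re\ell_j(A)\le\pi\,\E\delta .
\end{align}
The first step is symmetrization. The second uses that $|\ell|$ is $\pi/2$ times the average of $|\re e^{i\phi}\ell|$ over $\phi$, and that the set of matrices $A$ is invariant under a phase. The third is the contraction principle, $\E\sup_y\sum_j\varepsilon_j\psi(y_j)\le\E\sup_y\sum_j\varepsilon_jy_j$ for 1-Lipschitz $\psi$ and $y$ in a bounded subset of $\mathbb R^m$ \cite{LT}. The last follows from Eq.~(\ref{eq:delta}), because $g_j\to ig_j$ reverses the sign of $\ell_j$ and preserves the distribution.

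All singular values of $R$ lie within $\sqrt{2N}+s$ of $\sqrt m$, except with probability at most $2e^{-s^2/2}$ \cite{DS}. Their largest deviation from $\sqrt m$ is thus $\kappa\sqrt m\le\sqrt{2N}+\omega$, where $\omega\ge0$ and $\E\omega^2\le\int_0^\infty4se^{-s^2/2}ds=4$. It follows that $(\E\kappa^2)^{1/2}\le(2+2\sqrt2)r<5r$. Since $\delta\le2\kappa+\kappa^2$, we have $\E\delta\le10r+25r^2\le11r$, and
\begin{equation}
\tfrac12\,\E(\Delta+\delta)\le\tfrac{11}2(\pi+1)\,r<25r .
\end{equation}
Some draw therefore has $(\Delta+\delta)/2<25r$. Equation~(\ref{eq:tauK}) and equality in Eq.~(\ref{eq:exact}) prove Eq.~(\ref{eq:finite}).

\subsection{Number of detectors}

The complex symmetric $N\times N$ matrices of rank at most $K$ form an algebraic cone of dimension $d=NK-K(K-1)/2$. Indeed, they are the products $\Xi\Xi^T$ with $\Xi\in\mathbb C^{N\times K}$, and a generic fiber of this map is a copy of $O(K,\mathbb C)$. Each homogeneous linear equation lowers the dimension of a cone by at most one \cite{Harris}. If $M<d$, the equations $u_j^\dagger A\bar u_j=0$ therefore have a nonzero solution in the cone. Then $\tau_K=0$, and Eq.~(\ref{eq:exact}) gives $\eta_K\le1/2$.

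Conversely, for symmetric $A\ne0$, $g^\dagger A\bar g$ is a nonzero polynomial in $\bar g$. Given a cone of positive dimension, choose a nonzero point on each of its finitely many irreducible components, and choose $g$ so that the polynomial vanishes for none of these points. Imposing $g^\dagger A\bar g=0$ then lowers the dimension by one. After $d$ such choices $g_1,\dots,g_d$, only $A=0$ remains.

These vectors span $\mathbb C^N$, since a nonzero $\xi$ orthogonal to all of them would give the solution $\xi\xi^T$. The normalization in Eq.~(\ref{eq:random}) is thus well defined, and it acts on $A$ by a congruence that preserves rank. The resulting lossless receiver has $\Phi(A)>0$ for every nonzero $A$ in the cone, so $\tau_K>0$ by compactness. Splitting it gives $2d$ detectors and $\eta_K>1/2$, which completes the proof of Eq.~(\ref{eq:count}).

\begin{thebibliography}{99}
\bibitem{Weedbrook} C. Weedbrook \emph{et al.}, Rev. Mod. Phys. \textbf{84}, 621 (2012).
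\bibitem{Menicucci} N. C. Menicucci \emph{et al.}, Phys. Rev. Lett. \textbf{97}, 110501 (2006).
\bibitem{Reck} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{Clements} W. R. Clements \emph{et al.}, Optica \textbf{3}, 1460 (2016).
\bibitem{Beck} M. Beck, Phys. Rev. Lett. \textbf{84}, 5748 (2000).
\bibitem{Armstrong} S. Armstrong \emph{et al.}, Nat. Commun. \textbf{3}, 1026 (2012).
\bibitem{Ferrini13} G. Ferrini, J. P. Gazeau, T. Coudreau, C. Fabre, and N. Treps, Compact Gaussian quantum computation by multi-pixel homodyne detection, arXiv:1303.5355.
\bibitem{Cai} Y. Cai \emph{et al.}, Quantum networks generation based on four-wave mixing, arXiv:1410.3672.
\bibitem{Ferrini16} G. Ferrini, J. Roslund, F. Arzani, C. Fabre, and N. Treps, A direct approach to Gaussian measurement based quantum computation, arXiv:1605.03350.
\bibitem{GH} V. Gurses and A. Hajimiri, Generation of entanglement statistics with a large-scale integrated photonic-electronic circuit, arXiv:2609.06471.
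\bibitem{AK} E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. \textbf{44}, 725 (1965).
\bibitem{LP} U. Leonhardt and H. Paul, Phys. Rev. A \textbf{48}, 4598 (1993).
\bibitem{RK} S. Rahimi-Keshari, M. Mehboudi, D. De Santis, D. Cavalcanti, and A. Ac\'in, Verification of joint measurability using phase-space quasiprobability distributions, arXiv:2012.06853.
\bibitem{Wiseman} H. M. Wiseman, Phys. Rev. Lett. \textbf{75}, 4587 (1995).
\bibitem{WD} H. M. Wiseman and L. Di\'osi, Chem. Phys. \textbf{268}, 91 (2001).
\bibitem{Renes} J. M. Renes, R. Blume-Kohout, A. J. Scott, and C. M. Caves, J. Math. Phys. \textbf{45}, 2171 (2004).
\bibitem{Ferrini15} G. Ferrini \emph{et al.}, Optimization of networks for measurement-based quantum computation, arXiv:1407.5318.
\bibitem{MWW} W. Matthews, S. Wehner, and A. Winter, Commun. Math. Phys. \textbf{291}, 813 (2009).
\bibitem{AL} G. Aubrun and C. Lancien, Positivity \textbf{20}, 1 (2016).
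\bibitem{CZ} T. T. Cai and A. Zhang, ROP: Matrix recovery via rank-one projections, arXiv:1310.5791.
\bibitem{KRT} R. Kueng, H. Rauhut, and U. Terstiege, Low rank matrix recovery from rank one measurements, arXiv:1410.6913.
\bibitem{BNR} A. Ben-Tal, A. Nemirovski, and C. Roos, Math. Oper. Res. \textbf{28}, 497 (2003).
\bibitem{SS} W. S{\l}omczy\'nski and A. Szymusiak, Highly symmetric POVMs and their informational power, arXiv:1402.0375.
\bibitem{Appel} J. Appel, D. Hoffman, E. Figueroa, and A. I. Lvovsky, Phys. Rev. A \textbf{75}, 035802 (2007).
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Sec.~4.4.
\bibitem{DGS} P. Delsarte, J. M. Goethals, and J. J. Seidel, Geom. Dedicata \textbf{6}, 363 (1977).
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces} (Springer, 1991), Theorem~4.12 and its proof.
\bibitem{DS} K. R. Davidson and S. J. Szarek, in \emph{Handbook of the Geometry of Banach Spaces}, Vol.~1 (North-Holland, 2001), Theorem~II.13.
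\bibitem{Harris} J. Harris, \emph{Algebraic Geometry: A First Course} (Springer, 1992), Lecture~11.
\end{thebibliography}

\end{document}
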